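\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{cs}{The Castelnuovo--Severi inequality}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\def\fq{\mathbb F_q}
\def\fqbar{\overline{\mathbb F}_q}
\def\df{{\rm div}}
\def\frx{{\rm Fr}_{X}}
\begin{document}
\title[Uniqueness of the Suzuki curve]{A short proof of the uniqueness\\ of the Suzuki curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Torres' theorem that the Suzuki curve is determined over $\fq$ by its genus and its number of rational points. The coordinate functions of the curve are read off from a single function on the product of the curve with itself.
\end{abstract}
\maketitle

\noindent{\bf \S0.} All curves are projective, non-singular and geometrically irreducible. Fix an integer $s\ge 0$, and put $q_0:=2^s$ and $q:=2q_0^2$.

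The Deligne--Lusztig curve of the group $Sz(q)$, or {\it Suzuki curve}, is the non-singular model over $\fq$ of
\begin{equation}\label{suz}
y^q-y=x^{q_0}(x^q-x).
\end{equation}
It has genus $q_0(q-1)$ and $q^2+1$ rational points \cite{hs}, the largest number possible for that genus. Hansen and Pedersen \cite{hp} observed that these two numbers and the automorphism group determine the curve. Torres \cite[Thm.~1]{t1} removed the hypothesis on the group; his result also appears in joint work with Fuhrmann \cite[\S3]{ft} and in the survey \cite[\S4.3]{t2}. The analogous statements for the Hermitian and Ree curves are due to R\"uck and Stichtenoth \cite{rs} and to Tafazolian \cite{ta}. The purpose of this note is to give a simpler proof of Torres' theorem.\footnote{The parameters are misprinted in \cite{t1}, which has $q=2q_0$ and, in the statement, $q_0=2^{2s}$. The values above are those of the Suzuki curve and those used in the proof there.}

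\begin{theorem}\label{thm1}
Let $X$ be a curve over $\fq$ of genus $g$, and suppose that
\begin{enumerate}
\item $g=q_0(q-1)$;
\item $\#X(\fq)=q^2+1$.
\end{enumerate}
Then $X$ and the Suzuki curve are isomorphic over $\fq$.
\end{theorem}

The main difficulty is to show that $q+q_0$ is a non-gap at a rational point $P_0$. In \cite{t1} this comes out of a complete determination of the dimension and the orders of $|(q+2q_0+1)P_0|$. That argument uses the explicit formulae, the semisimplicity of Frobenius, St\"ohr--Voloch theory \cite{sv}, an inequality between orders, Castelnuovo's genus bound, and a count of the gaps of an auxiliary semigroup. The later accounts that we know follow the same route.

None of these tools is needed here. We construct a symmetric function on $X\times X$ that vanishes at least twice along the diagonal. In characteristic two such a function gives rise to a square in $\fq(X)$, and the square root has pole order $q+q_0$ (\S2). Equation (\ref{suz}) then follows by counting the zeros of a differential (\S3).

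We use two basic facts on a function field $K$ of genus $g$ over $\fq$ (see \cite[\S3.10 and Ch.~4]{st}): the divisor of a non-zero differential has degree $2g-2$, and $df=0$ if and only if $f$ is a square in $K$. The only deeper input is the classical inequality behind Weil's proof of the Riemann hypothesis for curves (\cite{w}; see also \cite{ka}).

\begin{cs}
Let $X$ be a curve over an algebraically closed field, and let $D$ be a divisor on $X\times X$ whose intersection numbers with the fibres of the two projections are $d_1$ and $d_2$. Then $D^2\le 2d_1d_2$. If equality holds, then $D$ is linearly equivalent to $E_1\times X+X\times E_2$ for some divisors $E_1,E_2$ on $X$.
\end{cs}

Several steps have precedents. Lemma \ref{lemma1} is Lewittes' counting argument \cite{le}. The computation in Claim \ref{claim1} is a case of Ihara's bound \cite{ih}, in the intersection-theoretic form of Hallouin and Perret \cite{hape}. For maximal curves, Korchm\'aros and Torres \cite{kt} turned the Frobenius relation into a Hermitian form, and our symmetric function plays a similar role. The plan of \S3, to take a $q_0$th root of $(y^q-y)/(x^q-x)$, is that of \cite{t1}, where the root is obtained from the orders by means of Hasse derivatives. What appears to be new is Claims \ref{claim2} and \ref{claim3}, and the direct proof of Claim \ref{claim4}.
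\medskip

\noindent{\bf \S1. A lemma on functions with one pole.} From now on $X$ satisfies the hypotheses of Theorem \ref{thm1} and $K:=\fq(X)$. Fix $P_0\in X(\fq)$, with valuation $v$, and let $A\subseteq K$ be the ring of functions regular outside $P_0$. The {\it pole order} of a non-zero $f\in A$ is $-v(f)$. The set $H$ of all pole orders is the semigroup of non-gaps at $P_0$.

\begin{lemma}\label{lemma1}
Suppose that $x\in A$ has pole order $q$. Then
\begin{enumerate}
\item $(f^q-f)/(x^q-x)\in A$ for every $f\in A$;
\item every $u\in A$ of pole order $q$ equals $ax+b$ with $a\in\fq^*$, $b\in\fq$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f\in A$ has pole order $n>0$, then $f^q-f$ has $qn$ zeros, counted with multiplicity. They include the $q^2$ points of $X(\fq)\setminus\{P_0\}$, so $n\ge q$. For $f=x$ these points must be all the zeros, and each is simple. This gives (1). For (2), choose $a\in\fq^*$ with $v(u-ax)>-q$. By the bound just proved, $u-ax$ is constant.
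\end{proof}

\noindent{\bf \S2. The divisor $D$.} Let $\frx$ be the Frobenius morphism of $X$ over $\fq$. On $X\times X$ consider the diagonal $\Delta$, the graph $\Gamma=\{(P,\frx(P))\}$ and its transpose $\Gamma'$. Put
$$
D:=\Gamma+\Gamma'+2q_0\Delta,\qquad m:=q+2q_0+1.
$$

\begin{claim}\label{claim1}
There exists $B\in\fqbar(X\times X)$ such that
$$
\df(B)=D-m(P_0\times X)-m(X\times P_0).
$$
\end{claim}
\begin{proof}
The divisor $D$ cuts out $mP_0$ on each of the fibres $P_0\times X$ and $X\times P_0$, so $d_1=d_2=m$. The normal bundle of the graph of a morphism $X\to X$ is the pull-back of the tangent bundle. Hence $\Delta^2=2-2g$ and $\Gamma^2=(\Gamma')^2=q(2-2g)$. The three distinct curves $\Delta,\Gamma,\Gamma'$ pass through $(P,P)$ for every $P\in X(\fq)$, so any two of them have intersection number at least $q^2+1$. As $(2q_0)^2=2q$ and $g=q_0(q-1)$, we get
\begin{align*}
D^2&\ge 4q(2-2g)+(8q_0+2)(q^2+1)\\
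&=2(q^2+4qq_0+4q+4q_0+1)=2m^2.
\end{align*}
Thus equality holds in the Castelnuovo--Severi inequality, and $D\sim E_1\times X+X\times E_2$. Restricting to the two fibres above gives $E_1\sim E_2\sim mP_0$.
\end{proof}

Let $t\in K$ be a local parameter at $P_0$, and let $t_1,t_2$ be its pull-backs by the two projections. Since $t\circ\frx=t^q$, the curves $\Gamma$, $\Gamma'$, $\Delta$ have local equations $t_2+t_1^q$, $t_1+t_2^q$, $t_1+t_2$ at $(P_0,P_0)$. Therefore
\begin{equation}\label{local}
B=U\cdot(t_1t_2)^{-m}(t_2+t_1^q)(t_1+t_2^q)(t_1^{2q_0}+t_2^{2q_0}),
\end{equation}
where $U$ is a unit of $\fqbar[[t_1,t_2]]$. We scale $B$ so that $U(0,0)=1$.

The function $B$ is determined by its divisor and this normalization. Both are preserved by the Galois group of $\fqbar/\fq$ and by the exchange of the two factors, so $B$ is defined over $\fq$ and is symmetric. It is also regular on the affine surface $(X\setminus\{P_0\})^2$, that is, $B\in A\otimes_{\fq}A$.

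For each $i\in H$ choose $f_i\in A$ whose expansion at $P_0$ begins with $t^{-i}$. The $f_i$ form an $\fq$-basis of $A$, so $B$ is a finite sum
\begin{equation}\label{tensor}
B=\sum_{i,j\in H}c_{ij}\,f_i\otimes f_j,\qquad c_{ij}=c_{ji}\in\fq.
\end{equation}

\begin{claim}\label{claim2}
The numbers $q$ and $q+2q_0$ belong to $H$, and $c_{q,q+2q_0}=c_{q+2q_0,q}=1$. Every other non-zero $c_{ij}$ has $i+j<2q+2q_0$.
\end{claim}
\begin{proof}
Let $n$ be the largest value of $i+j$ with $c_{ij}\ne0$. Comparing the terms of lowest total degree in $t_1,t_2$ in (\ref{tensor}) and (\ref{local}), we find
$$
\sum_{i+j=n}c_{ij}\,t_1^{-i}t_2^{-j}
=t_1^{-q}\,t_2^{-q-2q_0}+t_1^{-q-2q_0}\,t_2^{-q},
$$
which is the assertion.
\end{proof}

\begin{claim}\label{claim3}
The number $q+q_0$ belongs to $H$.
\end{claim}
\begin{proof}
The multiplicity of $\Delta$ in $\df(B)$ is $2q_0\ge2$. Hence $B$ and its differential along the second factor both vanish on $\Delta$:
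$$
\sum_{i,j}c_{ij}f_if_j=0,\qquad \sum_{i,j}c_{ij}f_i\,df_j=0.
$$
As $c_{ij}=c_{ji}$ and the characteristic is two, the first identity reads $\sum_i c_{ii}f_i^2=0$. The $f_i^2$ have distinct pole orders, so every $c_{ii}$ is zero. The second identity now says that
$$
d\Big(\sum_{i<j}c_{ij}f_if_j\Big)=\sum_{i<j}c_{ij}(f_i\,df_j+f_j\,df_i)=0.
$$
Therefore $\sum_{i<j}c_{ij}f_if_j=y^2$ for some $y\in K$, and $y\in A$ because $y^2\in A$. By Claim \ref{claim2}, one term of this sum has pole order $2q+2q_0$ and all the others have smaller pole order. Thus $y$ has pole order $q+q_0$.
\end{proof}

\noindent{\bf \S3. Proof of Theorem \ref{thm1}.} By Claims \ref{claim2} and \ref{claim3} there are $x,y\in A$ of pole orders $q$ and $q+q_0$. By Lemma \ref{lemma1}(1), the function
$$
h:=\frac{y^q-y}{x^q-x}
$$
lies in $A$. Its pole order is $qq_0$.

\begin{claim}\label{claim4}
There exists $u\in A$ with $h=u^{q_0}$.
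\end{claim}
\begin{proof}
At $P_0$ the function $h$ is close to a $q$th power. Indeed, $v(xy^q)=-q^2-qq_0-q<v(x^qy)$, so that
\begin{equation}\label{approx}
v\big(h-(y/x)^q\big)=v\Big(\frac{xy^q-x^qy}{x^q(x^q-x)}\Big)=q(q-q_0-1).
\end{equation}
Let $e$ be the largest divisor of $q_0$ such that $h=u^e$ for some $u\in K$; necessarily $u\in A$. Suppose that $e<q_0$. Then $u$ is not a square, so $du\neq0$. Moreover $q_0\ge2$ and $q/e\ge4q_0$.

Put $\eta:=u-(y/x)^{q/e}$. Then $d\eta=du$, because $q/e$ is even, and $\eta^e=h-(y/x)^q$. By (\ref{approx}),
$$
v(\eta)\ge 4q_0(q-q_0-1)=2g+2q_0(q-2q_0-1)>2g.
$$
Hence $v(du)\ge v(\eta)-1\ge 2g$. But $du$ has no pole outside $P_0$ and its divisor has degree $2g-2$. This contradiction shows that $e=q_0$.
\end{proof}

The function $u$ has pole order $q$, so $u=ax+b$ with $a\in\fq^*$ and $b\in\fq$, by Lemma \ref{lemma1}(2). Then
$$
(ay)^q-ay=a\,u^{q_0}(x^q-x)=u^{q_0}(u^q-u).
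$$
After replacing $(x,y)$ by $(u,ay)$, which does not change the pole orders, we may assume that $x$ and $y$ satisfy (\ref{suz}).

It remains to see that $K=\fq(x,y)$. We use the functions $z:=x^{2q_0+1}+y^{2q_0}$ and $w:=y^2+xz$ of Hansen and Stichtenoth \cite{hs}. They lie in $A$, and (\ref{suz}) gives
$$
z^{q_0}=x^{q_0+1}+y,\qquad w^{q_0}=x^{q_0}y+z.
$$
So $z$ has pole order $q+2q_0$, and then $w$ has pole order $m$. The degree $[K:\fq(x,y)]$ divides both $[K:\fq(x)]=q$ and the odd number $[K:\fq(w)]=m$, so it is $1$. Thus $y$ has degree $q$ over $\fq(x)$, its minimal equation is (\ref{suz}), and $K$ is the function field of the Suzuki curve over $\fq$. \qed

\begin{remarks*}
(1) Restricting Claim \ref{claim1} to the fibre $\frx(P)\times X$ gives
$$
\frx^2(P)+2q_0\frx(P)+qP\sim mP_0.
$$
This is the equivalence from which \cite{t1} starts. Conversely, it implies Claim \ref{claim1} by the see-saw principle. The two proofs therefore begin with the same information. The saving comes from letting $P$ vary, which makes the symmetry of $B$ available.

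(2) Once the theorem is proved, $B$ can be written down. With subscripts denoting pull-backs by the two projections, consider
\begin{align*}
B_0&:=w_1+w_2+x_1z_2+x_2z_1\\
&\phantom{:}=(z_1+z_2)^{2q_0}+(x_1+x_2)(y_1+y_2)^{2q_0}+x_1x_2(x_1+x_2)^{2q_0}.
\end{align*}
The first expression shows that $B_0$ is non-zero and symmetric, and that its only poles are $P_0\times X$ and $X\times P_0$, of order at most $m$. The second shows that it vanishes to order at least $2q_0$ on $\Delta$. By (\ref{suz}) and $z^q-z=x^{2q_0}(x^q-x)$, it also vanishes on $\Gamma$, hence on $\Gamma'$. So $B_0$ is a constant multiple of $B$. The square in Claim \ref{claim3} thus corresponds to the known quadric $y^2=xz+w$ containing the Suzuki curve in $\mathbb P^4$ (cf. \cite{ed}).
\end{remarks*}

\end{document}
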